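\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tI}{\mathrm{I}}
\newcommand{\tII}{\mathrm{II}}
\newcommand{\tIII}{\mathrm{III}}
\newcommand{\tIV}{\mathrm{IV}}

\title[Ergodic structure of interval exchanges]{Ergodic structure of interval exchange transformations with flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
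We prove that every interval exchange transformation of $n$ intervals satisfies $n_{\rm per}+2\,n_{\rm erg}+n_{\rm non}\le n$. The three terms count periodic components, non-atomic ergodic measures and non-orientable minimal components. This strengthens an inequality of Nogueira, Pires and Troubetzkoy, and no other restriction holds. We also show that a map with flips all of whose orbits are dense can have exactly $e$ ergodic measures if and only if $2e+1\le n$ and $(n,e)\neq(3,1),(5,2)$. In particular, six is the least number of intervals on which such a map can fail to be uniquely ergodic.
\end{abstract}

\maketitle

\section{Introduction}

An interval exchange transformation (IET) cuts an interval into finitely many pieces and rearranges them isometrically. It has flips if some piece is turned over. IETs with flips are the return maps of flows on non-orientable surfaces. Almost all of them have a periodic orbit \cite{N}, but minimal examples exist on any number $n\ge4$ of intervals \cite{LS1}.

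Every IET splits into periodic and minimal components. Nogueira, Pires and Troubetzkoy \cite{NPT} proved that their numbers satisfy the sharp inequality
\begin{equation}\label{old}
n_{\rm per}+2\,n_{\rm min}\le n.
\end{equation}
A minimal component may carry several ergodic measures, which \eqref{old} does not detect. Without flips these are counted by the theorem of Katok \cite{Ka} and Veech \cite{V}. Its proof uses the symplectic intersection form, which a non-orientable surface does not have.

Theorem A says that each ergodic measure costs two intervals and that each non-orientable minimal component costs one more. We prove it by attaching to the measures disjoint closed transversals that are independent both in homology and in cohomology. Theorem B determines, for every $n$, the possible numbers of ergodic measures of an IET with flips all of whose orbits are dense. The answer has an exception at five intervals, which we establish by an induction on pairs of transversals. The examples come from repeated perturbation of periodic flat surfaces. Theorem C is the converse of Theorem A.

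\section{Statement of the results}

Let $0=x_0<x_1<\dots<x_n=c$. An \emph{$n$-IET} is an injective map $T$ from $\Dom(T)=\bigcup_i(x_{i-1},x_i)$ to $(0,c)$ whose restriction to each of these $n$ intervals is an isometry. The points $x_1,\dots,x_{n-1}$ are \emph{singular}. An interval on which $T'=-1$ is \emph{flipped}, and $T$ is \emph{oriented} if there is none. We write $\pi(i)$ for the position of $T((x_{i-1},x_i))$ among the $n$ images. The map is \emph{irreducible} if $\pi$ preserves no set $\{1,\dots,k\}$ with $1\le k<n$.

We use the following decomposition; see \cite[Section 14.5]{KH} and \cite[Section 3]{NPT}. There are finitely many disjoint invariant open sets, each a finite union of intervals, whose closures cover $[0,c]$. Each is of one of two kinds. A \emph{periodic component} is the orbit of a maximal open interval on which all iterates of $T$ are defined. A \emph{minimal component} $O$ is the interior of its closure, and every infinite half-orbit in $O$ is dense in $O$.

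We call a minimal component \emph{orientable} if its intervals can be oriented so that $T$ preserves the orientation. An \emph{ergodic measure} will always be a non-atomic ergodic invariant Borel probability measure. Each one is carried by a minimal component. Let $n_{\rm per}$ be the number of periodic components, $n_{\rm erg}$ the number of ergodic measures, and $n_{\rm non}$ the number of non-orientable minimal components.

A \emph{connection} is an orbit segment $y,T(y),\dots,T^k(y)$, $k\ge0$, where $y\in(0,c)$ is not in the image of $T$ and $T^k(y)$ is singular. If $n\ge2$ and there is no connection, then $(0,c)$ is a minimal component and every orbit is dense. These are the maps called minimal in \cite{LS1,LS2,LS3}.

\begin{theoremA}
Every $n$-IET satisfies $n_{\rm per}+2\,n_{\rm erg}+n_{\rm non}\le n$.
\end{theoremA}

\begin{theoremB}
Let $n,e\ge1$. There is an $n$-IET with flips and without connections that has exactly $e$ ergodic measures if and only if
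\[
2e+1\le n\qquad\text{and}\qquad (n,e)\notin\{(3,1),(5,2)\}.
\]
In that case the map can be chosen discontinuous at every singular point.
\end{theoremB}

Since $n_{\rm erg}\ge n_{\rm min}$, Theorem A contains \eqref{old}. For an oriented minimal map it is the Katok--Veech bound $n_{\rm erg}\le n/2$, which is sharp \cite{Sa,Fi}. A combinatorial theorem of Damron and Fickenscher \cite{DF}, applied to the natural coding, gives the bound $n/2$ in the presence of flips as well. Erlandsson, Gendulphe, Pasquinelli and Souto \cite{EGPS} treat general laminations on a non-orientable surface of genus $h$ and obtain a bound close to $3h/2$. For IETs we obtain $(h-1)/2$, and we read $h$ from the permutation (Corollary \ref{perm}).

The existence of a non-uniquely ergodic IET with flips and without connections was asked in \cite{GLMPZ}. Linero Bas and Soler L\'opez \cite{LS2} found one with ten intervals and two ergodic measures. They asked for a bound in terms of the permutation and for the least possible number of intervals. Recently they ruled out four intervals \cite{LS3}, a result which also follows from Theorem A. Corollary \ref{perm} answers their first question, and Theorem B shows that the answer to the second is six. Skripchenko and Troubetzkoy \cite{ST} derive non-uniquely ergodic IETs with flips from oriented ones, already on five intervals. Those maps have dense orbits, but by Theorem B the five-interval ones must have connections.

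When connections are allowed, there are no exceptions.

\begin{theoremC}
Let $k\ge0$ and $\ell\ge1$. For each $j\le\ell$ prescribe an integer $e_j\ge1$ and a type, orientable or non-orientable, the latter being prescribed $m$ times. There is an $n$-IET with exactly $k$ periodic components and $\ell$ minimal components, the $j$th having the prescribed type and exactly $e_j$ ergodic measures, if and only if
\[
k+2(e_1+\dots+e_\ell)+m\le n.
\]
If $k\ge1$, the map can be chosen irreducible and with flips.
\end{theoremC}

Theorems B and C are sharp for each $n$. We do not determine the maximal number of ergodic measures for each individual permutation, and we do not prescribe the number of flips.

\section{Counting ergodic measures}

Let $O$ be a minimal component that consists of $k$ intervals and contains $m$ singular points. Start with $O\times(0,1)$. For each of the $k+m$ components $B$ of $O\cap\Dom(T)$, add the segment $B\times\{1\}$ and identify it with $T(B)\times\{0\}$ by $T$. The result is a connected open surface $S$ with $\chi(S)=-m$, which is orientable exactly when $O$ is. The vertical lines define an incomplete flow on $S$, whose return map to $O\times\{1/2\}$ is $T$.

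Add one point at each of the $s\ge1$ ends of $S$. This gives a closed surface $N$ with $\chi(N)=s-m$. Hence $b_1(N)=\dim H_1(N;\R)$ satisfies
\begin{equation}\label{betti}
b_1(N)\le m+1\ \text{ if $O$ is orientable},\qquad b_1(N)\le m\ \text{ otherwise}.
\end{equation}

A \emph{closed transversal} is a simple closed curve $\gamma\subset S$ transverse to the flow. The flow coorients $\gamma$. So $\gamma$ is two-sided, and intersection with it defines a class $\gamma^*\in H^1(N;\R)$, even when $N$ is not orientable. An invariant measure $\mu$ induces a measure on $\gamma$, whose mass we denote by $\mu(\gamma)$.

Closed transversals are built in the usual way. Suppose that $(T^r)'(y)=1$, and that the segment $\Sigma$ from $y$ to $T^r(y)\ne y$ lies in $O$ and contains none of $T(y),\dots,T^{r-1}(y)$. Then $\Sigma$ and the orbit segment form a simple closed curve. A small tilt turns it into a closed transversal $\gamma$ with $\mu(\gamma)=\mu(\Sigma)$ for every invariant $\mu$.

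Let $\mu_1,\dots,\mu_e$ be distinct ergodic measures on $O$. By Birkhoff's theorem, $\mu_i$ has an \emph{asymptotic cycle} $v_i\in H_1(N;\R)$: for $\mu_i$-almost every $x$, the orbit from $x$ to $T^r(x)$, closed by a bounded path, has class $rv_i+o(r)$. Counting crossings along such an orbit gives
\begin{equation}\label{flux}
\gamma^*(v_i)=\mu_i(\gamma).
\end{equation}
The measure $\mu=\mu_1+\dots+\mu_e$ is non-atomic and has full support in $O$. After a change of coordinate we may therefore assume that $\mu$ is the length, denoted by $|\cdot|$.

The approximation of ergodic measures by disjoint curves appears in \cite{LM,EGPS}. We need curves that are also dual to the measures.

\begin{proposition}\label{curves}
For every $\epsilon>0$ there are pairwise disjoint closed transversals $\gamma_1,\dots,\gamma_e$ and positive integers $r_1,\dots,r_e$ such that
\[
\mu_i(\gamma_i)\ge(1-\epsilon)\,|\gamma_i|\qquad\text{and}\qquad \big\|[\gamma_i]/r_i-v_i\big\|<\epsilon.
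\]
\end{proposition}

\begin{proof}
Choose disjoint invariant sets $Y_i$, made of two-sided infinite orbits, with $\mu_i(Y_i)=1$. By Egorov's theorem, $Y_i$ has a subset $G_i$ of positive measure on which the convergence to $v_i$ is uniform. Let $z_i\in G_i$ be a density point of $G_i$, and let $J_i$ be the open interval of length $\delta$ centred at $z_i$. Then $|J_i\setminus G_i|\le\kappa\delta$, where $\kappa\to0$ as $\delta\to0$.

Let $R$ be the first return map to $J=\bigcup J_i$. The $z_i$ lie on distinct infinite orbits, so the least return time tends to infinity as $\delta\to0$. Remove from $J$ the points that hit a singular point or an endpoint of some $J_i$ before returning. What remains is a union of at most $M=m+3e$ open intervals, the \emph{bands}. On each band $R$ is an isometry with constant return time. A flipped band is disjoint from its image, since a common point would be periodic.

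A \emph{cell} is a non-empty intersection $B\cap R^{-1}(B')$, where $B,B'$ are bands. Put $\eta=1/(2M^2(M+1))$. Let $W\subset J$ be the union of the sets $J_i\setminus G_i$, the cells shorter than $\eta\delta$, and the finitely many points lying in no cell. For small $\delta$ we have $(M+1)|W|<\delta$. As $R$ preserves length, each $J_i$ contains a point $x$ such that none of $x,R(x),\dots,R^M(x)$ is in $W$. These points lie in $\bigcup_j(J_j\cap G_j)$ and on a single orbit, so they all lie in $J_i\cap G_i$.

If one of $x,\dots,R^{M-1}(x)$ is in an unflipped band, call it $y$ and put $q=1$. Otherwise consecutive terms of $x,\dots,R^M(x)$ lie in different bands. There are at most $M$ bands, so this sequence is not monotone. We then choose a term $y$ among its first $M-1$ such that $R(y)$ is not between $y$ and $R^2(y)$, and put $q=2$.

In both cases $R^q$ is a translation by some $t\ne0$ on the cell $Q\ni y$, and $R^q(Q)\subset J_i$. The segment from $y$ to $R^q(y)=T^{r_i}(y)$ contains no intermediate point of the orbit, so it determines a closed transversal $\gamma_i$. The curves $\gamma_i$ are disjoint, because their orbit segments lie on different orbits and the $i$th meets $J$ only in $J_i$. Since $y\in G_i$ and $r_i$ is large, $[\gamma_i]/r_i$ is close to $v_i$.

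By invariance, the $\mu_j$-measure of the segment from $u$ to $u+t$ is the same for all $u\in\overline Q$, and so equals $\mu_j(\gamma_i)$. We can place $K=\lceil|Q|/|t|\rceil$ such segments end to end in $\overline{J_i}$. Therefore
\[
K\sum_{j\ne i}\mu_j(\gamma_i)\le|J_i\setminus G_i|\le\kappa\delta,\qquad K|\gamma_i|=K|t|\ge\eta\delta .
\]
As $\eta$ does not depend on $\delta$, it suffices to take $\delta$ small.
\end{proof}

\begin{corollary}\label{genus}
The cycles $v_1,\dots,v_e$ are linearly independent, and $2e\le b_1(N)$.
\end{corollary}

\begin{proof}
For $\epsilon<1/2$, the matrix $(\gamma_i^*(v_j))$ is strictly diagonally dominant by \eqref{flux}. So the $v_j$ are independent, and so are the $\gamma_i^*$. For small $\epsilon$ the classes $[\gamma_j]$ are then independent as well. The curves are disjoint and two-sided, so $\gamma_i^*([\gamma_j])=0$ for all $i,j$. Thus an $e$-dimensional subspace of $H^1(N;\R)$ annihilates an $e$-dimensional subspace of $H_1(N;\R)$.
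\end{proof}

\begin{corollary}\label{perm}
Let $T$ be an $n$-IET with flips and with a dense orbit. Define a symmetric matrix $\Omega$ over $\F_2$ as follows: $\Omega_{ii}=1$ if and only if the $i$th interval is flipped, and, for $i<j$, $\Omega_{ij}=1$ if and only if $\pi(i)>\pi(j)$. Then $2\,n_{\rm erg}+1\le\operatorname{rank}\Omega$.
\end{corollary}

\begin{proof}
Here $O=(0,c)$, and $S$ is a disc with $n$ strips attached. The matrix $\Omega$ represents the intersection form of $H_1(S;\F_2)$ in the basis given by the strips. Its rank is $\dim H_1(N;\F_2)$, which is the genus $b_1(N)+1$ of the non-orientable surface $N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\nu$ be the number of components. As in \cite{NPT}, we first find $\nu-1$ singular points outside the minimal components. Let $Z$ be the finite set of points having different components on their two sides. If $x\in Z$ is not singular, then $T(x)\in Z$ separates the same two components. No point of $Z$ is periodic, because all iterates are defined near a periodic point. Hence any two adjacent components are adjacent at a singular point. The adjacency graph is connected, so it has at least $\nu-1$ edges, and these give $\nu-1$ distinct singular points.

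Let $m(O)$ be the number of singular points in a minimal component $O$. We have shown that $n-1\ge\nu-1+\sum_O m(O)$, that is,
\[
n\ge n_{\rm per}+\sum_O\big(m(O)+1\big).
\]
Suppose that $O$ carries $e$ ergodic measures. By \eqref{betti} and Corollary \ref{genus}, $m(O)+1\ge2e$, and $m(O)+1\ge2e+1$ if $O$ is not orientable.
\end{proof}

\section{Exchanges of three and five intervals}

In this section we prove the following proposition. Its first case is known \cite{LS3}, and is included because it takes one line.

\begin{proposition}\label{five}
No $n$-IET with flips and without connections has $e$ ergodic measures when $(n,e)=(3,1)$ or $(5,2)$.
\end{proposition}

Suppose that $T$ is such a map. By \eqref{betti} and Corollary \ref{genus}, $b_1(N)=2e$, so $\chi(N)=1-2e$. Take $e$ disjoint closed transversals, and let $R$ be the first return map to their union. The backward orbit of each singular point is dense. So $R$ is undefined at exactly $n-1=2e$ points. We call the complementary arcs \emph{bands}, and a band mapped into its own circle a \emph{loop}. A flipped loop is disjoint from its image, since $T$ has no periodic point.

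Cut $N$ along the transversals. If the result is connected, then capping its $2e$ boundary circles gives Euler characteristic $1$, so it is not orientable. In that case:
\begin{equation}\label{odd}
\text{the $2e$ sides of the circles cannot be oriented so that all bands preserve orientation.}
\end{equation}

\subsection{Removing a loop}
Let $U$ be an unflipped loop of a circle $a$. The map $R|_U$ extends to a rotation $\rho$ of $a$. Parametrize both closed arcs $\sigma=a\setminus U$ and $\sigma'=\rho(\sigma)=a\setminus R(U)$ by $[0,w]$, following the orientation of $a$. An orbit arriving in $\sigma'$ passes through $U$ some number of times, possibly zero, and reaches $\sigma$. This defines a map $F:\sigma'\to\sigma$, which in our coordinates is the first return map of $\rho$ to $\sigma$.

Since there is no connection, $F(0)$ and $F(w)$ are interior points of $\sigma$. Put $x_+=F(0)$ and $x_-=w-F(w)$. The three gap theorem \cite{Sl} states that $x_++x_->w$ and that
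\begin{equation}\label{gap}
F(u)=\begin{cases}
u+x_+&\text{on }(0,w-x_+),\\
u+x_+-x_-&\text{on }(w-x_+,x_-),\\
u-x_-&\text{on }(x_-,w),
\end{cases}
\end{equation}
with return times of the form $r_+$, $r_++r_-$ and $r_-$ respectively. The corresponding orbit pieces tile $a$. Hence, for each invariant measure,
\begin{equation}\label{kac}
\mu_j(a)=r_-\,\mu_j\big((w-x_+,w)\big)+r_+\,\mu_j\big((0,x_-)\big),
\end{equation}
where the two arcs are taken in $\sigma'$.

Either of these arcs gives a new closed transversal $a'$. For the first, shift the arc slightly to the right. Its left endpoint is then taken to its right endpoint by $r_+$ passages through $U$, and we close it up along this orbit. The second arc is symmetric. The measures $\mu_j(a')$ are those of the chosen arc. Write $x=x_\pm$ and $\tau(u)=u\pm x$, with the sign $+$ for the first arc. By \eqref{gap}, replacing $a$ by $a'$ has the following effect.

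\begin{quote}
$(*)$ An orbit arriving at $u\in\sigma'$ goes on to $\tau(u)\in\sigma$ without meeting $a'$, provided that $\tau(u)\in(0,w)$. The remaining arc of $\sigma'$, of length $x$, is carried onto $a'$, and $a'$ is carried onto the remaining arc of $\sigma$. Both passages are continuous and preserve orientation.
\end{quote}

\subsection{Pure pairs}
Now let $(n,e)=(5,2)$. Two disjoint closed transversals form a \emph{pure pair} if $\mu_2$ gives at most $1/8$ of the length of one of them, and $\mu_1$ at most $1/8$ of the length of the other. Pure pairs exist by Proposition \ref{curves}. We always name the circles $a,b$ so that $|a|\ge|b|$.

By minimality, some band goes from $a$ to $b$ and some band from $b$ to $a$. Neither circle is carried continuously onto the other, as they have different measures. So there are four bands, all arcs. The points going from $a$ to $b$ have measure at most $|a|/8+|b|/8\le|a|/4$. Hence $a$ has a loop. These three bands connect the four sides of the circles, so \eqref{odd} holds. This means the following:
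\begin{itemize}
\item if two bands have the same source and the same target, exactly one is flipped;
\item if both circles have a loop, an odd number of the four bands are flipped.
\end{itemize}
A flipped loop of $a$ has length at most $|a|/2$. Therefore \emph{$a$ has a unique unflipped loop $U$, and $|U|\ge|a|/4$}.

Apply the preceding construction to $U$. By \eqref{kac}, one of the two choices makes $\{a',b\}$ a pure pair. We call it a \emph{successor} of $\{a,b\}$. Since $|a'|<w\le\frac34|a|$, there is an infinite sequence of successors, and along it the lengths of both circles tend to zero.

We classify pure pairs by their fourth band. The sign of a type is $+$ if the trip from $a$ to $b$ and straight back preserves orientation, and $-$ otherwise.
\begin{itemize}
\item \emph{Types $\tI^\pm$ and $\tII^\pm$.} The fourth band is a flipped loop of $a$. We orient $a$ so that it is $A=(0,\alpha)\subset\sigma$. Then $B=(\alpha,w)$ goes to $b$. The image of $A$ in $\sigma'$ is $(0,\alpha)$ in type $\tI$ and $(w-\alpha,w)$ in type $\tII$. Equivalently, the two loops and the trip through $b$ leave and re-enter $a$ in the same cyclic order in type $\tI$, and in opposite orders in type $\tII$.
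\item \emph{Types $\tIII^\pm$.} The fourth band is a loop $V$ of $b$. It is flipped in type $\tIII^+$ and unflipped in type $\tIII^-$.
\item \emph{Type $\tIV$.} Two bands go from $a$ to $b$, or two go from $b$ to $a$.
\end{itemize}
In types $\tI^+,\tII^+,\tIII^+,\tIV$ we orient $b$ so that exactly one band is flipped. In all four types we denote the length of that band by $\alpha$.

\begin{lemma}\label{types}
A pair of type $\tI^-$ has no successor. For the other types the only possible transitions are
\[
\tI^+\to\tIV,\qquad \tIV\to\tI^+,\tIV,\tII^-,\qquad \tII^+\to\tII^+,\tIII^+,\qquad \tIII^+\to\tII^+,\qquad \tII^-,\tIII^-\to\tI^-.
\]
A transition between two of the types $\tI^+,\tII^+,\tIII^+,\tIV$ preserves $\alpha$.
\end{lemma}

\begin{proof}
We apply $(*)$, and use that a successor has an unflipped loop. In each case below that loop belongs to $b$, which thus becomes the longer circle. Equality in any of the inequalities below would give a connection. Replacing $T$ by $T^{-1}$ preserves the types and reverses the sign in $\tau$. In type $\tIV$ we use this to assume that only one band goes from $b$ to $a$. In every type we orient $b$ so that this band is unflipped, and we label its points by their images in $\sigma'$.

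\emph{Types $\tI^\pm$.} Reversing time if necessary, let $\tau(u)=u-x$. We have $x>\alpha$, since otherwise $u\mapsto\alpha-u-x$ has a fixed point in $A$. So every orbit passing through $A$ meets $a'$ next, and any loop of $a'$ is flipped. The only possible loop of $b$ is $(\alpha+x,w)$. It is flipped in type $\tI^-$, which therefore has no successor. In type $\tI^+$ it must be non-empty. The other bands leaving $b$ are then $(\alpha,x)$ and $(x,x+\alpha)$. Both go to $a'$, the second through $A$. This is type $\tIV$.

\emph{Types $\tII^\pm$.} Here $b$ is labelled by $(0,w-\alpha)$. First let $\tau(u)=u+x$. Orbits go from $a'$ to $(0,x)\subset\sigma$, and those that land in $A$ return to $a'$. They must eventually reach $b$, so $x>\alpha$. Then $a'$ has a flipped loop of length $\alpha$, and $b$ has the single loop $(0,w-x)$. In type $\tII^-$ this loop is also flipped, which is impossible. From type $\tII^+$ we get type $\tIII^+$.

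Next let $\tau(u)=u-x$. We have $w-x>2\alpha$, since otherwise $u\mapsto w-u-x$ has a fixed point in $A$. The bands leaving $b$ are
\[
(0,x),\qquad(x,x+\alpha),\qquad(x+\alpha,w-\alpha).
\]
The first passes through $a'$ and the second through $A$. They re-enter $b$ from the arcs $(w-x,w)$, $(w-x-\alpha,w-x)$ and $(\alpha,w-x-\alpha)$ of $\sigma$, which come in the opposite order. From type $\tII^+$ we thus get type $\tII^+$, the flipped loop being $(x,x+\alpha)$. In type $\tII^-$ the entry into $b$ reverses orientation once more, and we get type $\tI^-$.

\emph{Types $\tIII^\pm$.} Reversing the orientation of both circles if necessary, let $\tau(u)=u+x$. The bands leaving $b$ are $V$, the new loop $(0,w-x)$, and $(w-x,w)$, which goes to $a'$. The last two re-enter $b$ from $(x,w)$ and $(0,x)$, in the opposite order. So type $\tIII^+$ gives type $\tII^+$ with flipped loop $V$, and type $\tIII^-$ gives type $\tI^-$.

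\emph{Type $\tIV$.} Let the bands from $a$ to $b$ be $A=(0,\alpha)$, flipped, and $B=(\alpha,w)$, unflipped. The circle $b$ is labelled by $(0,w)$, and $a'$ has no loop. If $\tau(u)=u-x$, an unflipped loop exists only when $w-x>\alpha$. The bands $(0,x)$, $(x,x+\alpha)$, $(x+\alpha,w)$ then re-enter $b$ from $(w-x,w)$, $A$, $(\alpha,w-x)$. The cyclic order is preserved, and we get type $\tI^+$.

If $\tau(u)=u+x$ and $x>\alpha$, then $(0,w-x)$ is an unflipped loop of $b$. Two bands go from $a'$ to $b$, through $A$ and $(\alpha,x)$. This is type $\tIV$. If $\tau(u)=u+x$ and $x<\alpha$, the bands $(0,\alpha-x)$, $(\alpha-x,w-x)$, $(w-x,w)$ re-enter $b$ from $(x,\alpha)$, $B$, $(0,x)$. The flip of $A$ interchanges the first and the third, and reverses the trip through $a'$. This is type $\tII^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{five}]
Let $n=3$, and take one closed transversal. By \eqref{odd} it has an unflipped loop $U$ and a flipped loop, which maps $\sigma$ to $\sigma'$ by $u\mapsto w-u$. By \eqref{gap}, the point $(w-x_+)/2\in\sigma'$ is periodic, a contradiction.

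Let $n=5$, and take an infinite sequence of successors. By Lemma \ref{types}, it contains no pair of type $\tI^-$, $\tII^-$ or $\tIII^-$. Hence all its pairs have a band of the same length $\alpha>0$. This is impossible, since the lengths of the circles tend to zero.
\end{proof}

\section{Cylinder diagrams}

By a \emph{flat surface} we mean a closed surface glued from Euclidean polygons by maps of the form $(x,y)\mapsto(\pm x+c,\,y+c')$. It carries the upward vertical flow. On all our surfaces the corners of the polygons are identified to a single point, the \emph{vertex}. The \emph{direction} of a closed vertical curve is its real homology class divided by its length.

The following notation adapts the separatrix diagrams of \cite{KZ} to surfaces that may be non-orientable. A \emph{diagram} is a list of pairs $(u\,|\,u')$ of cyclic words in which each letter occurs twice. Give the letters positive lengths so that the two words of each pair are equally long. For each pair take a vertical cylinder whose boundary circles, read upwards, spell $u$ and $u'$. Glue equal letters, preserving the upward direction. The letters become the vertical saddle connections of the resulting surface, and we call them \emph{edges}. If a letter occurs twice in one word, the surface is not orientable.

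Let $s^-$ and $s^+$ denote the beginning and the end of an edge $s$. Join $s^+$ to $r^-$ whenever $r$ follows $s$ in a cyclic word. There is a single vertex exactly when this graph is connected.

\subsection{Moves}
A \emph{route} for a cylinder $C$ is a sequence $s_1,\dots,s_d$ of distinct edges, with $d$ odd. One occurrence of each $s_j$ is declared its \emph{exit} and the other its \emph{entrance}, subject to three conditions.
\begin{enumerate}
\item For $j<d$, the entrance of $s_j$ and the exit of $s_{j+1}$ lie in the same word. The subword from the former to the latter is the $j$th \emph{passage}.
\item Any two passages are disjoint or nested.
\item The exit of $s_1$ and the entrance of $s_d$ lie in no passage, and are on different boundary words of $C$.
\end{enumerate}
Replace the passages by new letters $f_1,\dots,f_{d-1}$, beginning with the innermost ones. We write $f_j=[s_ju_js_{j+1}]$, where $u_j$ is read after the inner replacements. The boundary words of $C$ now have the form $u_0s_1$ and $s_du_d$. Replace this pair by
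\begin{equation}\label{move}
\big(f_0\,u_0\,f_1\,u_2\,f_3\cdots u_{d-1}\ \big|\ f_0\,u_1\,f_2\,u_3\cdots f_{d-1}\,u_d\big),
\end{equation}
where $f_0$ is one more new letter. We call this operation a \emph{move}. For $d=1$ it replaces $(s_1u_0\,|\,s_1u_1)$ by $(f_0u_0\,|\,f_0u_1)$.

\begin{lemma}\label{perturb}
Let $X$ be a surface with diagram $D$, and let $D'$ be obtained from $D$ by a move on $C$. There are surfaces $X_k\to X$ with diagram $D'$, obtained by changing only horizontal components of the sides of polygons, with the following properties.
\begin{itemize}
\item[(a)] Each cylinder of $X_k$ differs from the corresponding cylinder of $X$ by a set whose area tends to zero. The cores of the cylinders other than $C$ keep their homology classes.
\item[(b)] For $j\ge1$, the edge $f_j$ has the homology class and the length of $s_ju_js_{j+1}$.
\item[(c)] The length of $f_0$ tends to infinity. The directions of $f_0$ and of the new core tend to the direction of the core of $C$.
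\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be the width of $C$ divided by $k$. Tilt both copies of each $s_j$, keeping their height. Going upwards, the boundary of a cylinder is to step outwards by $t$ along an entrance and inwards by $t$ along an exit. The two steps of each passage cancel. The two remaining steps displace both boundary components of $C$ by the same horizontal vector. So the deformed cylinders close up and can be glued as before, giving $X_k$. We do this so that, in the universal cover of $C$, all corners have abscissa in $t\Z$.

For $j<d$, the vertical leaves coming in at the entrance of $s_j$ go out at the exit of $s_{j+1}$. They fill a strip of width $t$. One side of the strip runs along $u_j$ from $s_j^+$ to $s_{j+1}^-$. The other is a new saddle connection $f_j$ from $s_j^-$ to $s_{j+1}^+$. For nested passages, the strip of the enclosing passage runs along the new saddle connection of the enclosed one. After the strips are removed, each cylinder other than $C$ is again a vertical cylinder, with the boundary words of $D'$.

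What remains of $C$ is bounded by the staircases $u_0s_1$ and $s_du_d$. The leaf issuing from $s_d^-$ winds across it. Its abscissa is in $t\Z$, so it ends at $s_1^+$. This is the saddle connection $f_0$. Cutting along $f_0$ leaves one strip of width $t$. Its sides are $f_0u_0$, from $s_d^-$ to $s_1^-$, and $u_df_0$, from $s_d^+$ to $s_1^+$.

Join the $d$ strips end to end. Since $d$ is odd, the side starting at $s_1^-$ reads $f_1u_2\cdots u_{d-1}f_0u_0$ and closes up. The side starting at $s_1^+$ reads $u_1f_2\cdots f_{d-1}u_df_0$. This is the cylinder \eqref{move}. The first $d-1$ strips have area $O(t)$, and $f_0$ makes $k+O(1)$ turns around $C$. Properties (a)--(c) follow.
\end{proof}

\subsection{Cycles}
In a sequence of moves, declare each edge $f_0$ to be \emph{fresh}. Declare $f_j$, $j\ge1$, to be fresh if $s_j$ or $s_{j+1}$ is. The initial edges are not fresh. A \emph{cycle} is a sequence of moves that ends at the initial diagram, up to renaming, with all edges fresh. Consider
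\begin{gather*}
D_2=(a\,|\,a),\qquad D_4=(agg\,|\,ahh),\qquad D_5=(abgg\,|\,ahbh),\\
D_7=(b\,|\,h),\ (p\,|\,rh),\ (abp\,|\,aggr).
\end{gather*}
The diagram $D_n$ has $n-1$ edges. We may give length $2$ to $p$ and length $1$ to the other edges. Each diagram has a single vertex, because the graph on the ends of edges is one circuit. For $D_4$, $D_5$ and $D_7$ the circuits are
\[
a^+g^-g^+a^-h^+h^-,\qquad a^+b^-h^+a^-g^+g^-b^+h^-,\qquad a^+b^-b^+p^-p^+a^-r^+h^-h^+r^-g^+g^-.
\]

\begin{lemma}\label{base}
Each of $D_2,D_4,D_5,D_7$ has a cycle.
\end{lemma}

\begin{proof}
The move along the one-edge route $a$ preserves each diagram and makes $a$ fresh. This settles $D_2$. For $D_4$, follow it by the route $g,a,h$, with $f_1=[ga]$ and $f_2=[ah]$. The result is $(f_0f_1f_1\,|\,f_0f_2f_2)$. For $D_5$, follow it by the route $b$, and then by $h,b,g$, with $f_1=[hb]$ and $f_2=[bg]$. The result is $(f_0af_1f_1\,|\,f_0f_2af_2)$.

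For $D_7$ we make three moves, one on each cylinder, and call the new edges $\xi_j$, $\eta_j$ and $\zeta_j$. The first route is $b,a,g,r,h$, with $\xi_1=[bpa]$, $\xi_2=[ag]$, $\xi_3=[gr]$, $\xi_4=[rh]$. It gives
\[
(\xi_0\xi_1\xi_3\,|\,\xi_0\,p\,\xi_2\xi_4),\qquad(p\,|\,\xi_4),\qquad(\xi_1\,|\,\xi_2\xi_3).
\]
The second is $p,\xi_2,\xi_3,\xi_0,\xi_4$, with $\eta_1=[p\,\xi_2]$, $\eta_2=[\xi_2\xi_3]$, $\eta_3=[\xi_3\xi_0]$, $\eta_4=[\xi_0\eta_1\xi_4]$. It gives
\[
(\eta_3\xi_1\,|\,\eta_4),\qquad(\eta_0\eta_1\eta_3\eta_1\,|\,\eta_0\eta_2\eta_4),\qquad(\xi_1\,|\,\eta_2).
\]
The third is $\xi_1,\eta_3,\eta_1,\eta_0,\eta_2$, with $\zeta_1=[\xi_1\eta_3]$, $\zeta_2=[\eta_3\eta_1]$, $\zeta_3=[\eta_1\zeta_2\eta_0]$, $\zeta_4=[\eta_0\eta_2]$. It gives
\[
(\zeta_1\,|\,\eta_4),\qquad(\zeta_3\,|\,\zeta_4\eta_4),\qquad(\zeta_0\zeta_1\zeta_3\,|\,\zeta_0\zeta_2\zeta_2\zeta_4),
\]
which is $D_7$. The edges $\eta_0,\eta_3,\eta_4$ are fresh, and hence so are all the $\zeta_j$.
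\end{proof}

We now add handles, in the manner of \cite{KZ}. Let $i,j\ge0$. After the two occurrences of $a$ in $D_n$, insert the words
\[
P=p_1\cdots p_i\ g_1h_1\cdots g_jh_j\qquad\text{and}\qquad P'=p_1'\cdots p_i'\ h_1g_1\cdots h_jg_j,
\]
respectively, and add the cylinders $(p_1\,|\,p_1'),\dots,(p_i\,|\,p_i')$. All new edges have length $1$. Call the result $D_n^{i,j}$. It has $2i+2j$ more edges and $i$ more cylinders than $D_n$. In the graph on the ends of edges, the point $a^+$ is replaced by a path through all the new points, so there is still a single vertex. The surface is orientable for $n=2$ and non-orientable for $n=4,5,7$.

\begin{lemma}\label{handles}
Each $D_n^{i,j}$ has a cycle.
\end{lemma}

\begin{proof}
Suppose that $P$ and $P'$ follow the two occurrences of some edge, and make a move of the underlying diagram. By \eqref{move}, if they followed $s_l$, they now follow the two occurrences of $f_{l-1}$. If they followed an edge outside the route, they still do. This correspondence between old and new edges is a bijection. So, after the cycle of $D_n$ has been repeated a suitable number of times, $P$ and $P'$ follow $a$ again. They may have been interchanged, which only renames letters. All edges of $D_n$ are now fresh.

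Each $g_l$ and each $h_l$ is made fresh by a one-edge route. To treat $p_l$ and $p_l'$, write the two cylinders involved as $(a\,u\,p_l\,v\,|\,a\,u'p_l'\,v')$ and $(p_l\,|\,p_l')$. The route $p_l,a,p_l'$, with $\xi_1=[p_l\,v\,a]$ and $\xi_2=[a\,u'p_l']$, turns them into
\[
(\xi_1u\,|\,\xi_2v'),\qquad(\xi_0\xi_1u'\,|\,\xi_0\,v\,\xi_2).
\]
The route $\xi_1,\xi_0,\xi_2$, with $\eta_1=[\xi_1u'\xi_0]$ and $\eta_2=[\xi_0\,v\,\xi_2]$, then gives
\[
(\eta_0\,u\,\eta_1v\,|\,\eta_0\,u'\eta_2v'),\qquad(\eta_1\,|\,\eta_2).
\]
This is the previous diagram with $a,p_l,p_l'$ replaced by fresh edges.
\end{proof}

\section{Existence result}

We pass from cycles to IETs by a limit process. The invariant sets are obtained from summable exchanges of area, as in Masur and Smillie \cite{MS}.

\begin{proposition}\label{limit}
Let $X_0$ be a surface with one vertex whose diagram $D$ has $n-1$ edges, $e$ cylinders and a cycle. Then there is an $n$-IET without connections that has exactly $e$ ergodic measures and is discontinuous at every singular point. It has flips if and only if $X_0$ is not orientable.
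\end{proposition}

\begin{proof}
Triangulate $X_0$ by saddle connections. Let $\mathcal W$ be the set of surfaces obtained by changing the horizontal components of the sides without degenerating a triangle. These components are the usual period coordinates, so $\mathcal W$ is open in a finite-dimensional vector space, and its local structure does not depend on the triangulation. We identify each surface in $\mathcal W$ with $X_0$ by the map that is affine on the triangles.

Suppose that $X_{k-1}\in\mathcal W$ has diagram $D$. Let $V_k$ be the span of the homology classes of its cores, so that $\dim V_k\le e$. Applying Lemma \ref{perturb} along the cycle gives a surface $X_k$ with diagram $D$. We can take $X_k$, and its cylinders, as close as we wish to those of $X_{k-1}$.

Each edge of $X_k$ is fresh. By Lemma \ref{perturb}(b), it is homologous to a sum of boundedly many terms, each an edge of $X_{k-1}$ or an edge $f_0$ created during the cycle, with at least one term of the second kind. By (a) and (c), we can therefore arrange that every edge of $X_k$ is longer than $k$ and has direction within $1/k$ of $V_k$.

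We claim that all surfaces in some compact neighbourhood $\mathcal U_k$ of $X_k$ have two properties:
\begin{itemize}
\item[(i)] there is no vertical saddle connection of length at most $k$;
\item[(ii)] the asymptotic cycle of each invariant probability measure of the vertical flow lies within $2/k$ of $V_k$.
\end{itemize}
Indeed, consider vertical segments of bounded length on surfaces tending to $X_k$. They subconverge to a vertical path in $X_k$, which may pass through the vertex. This gives (i). Such a path runs along edges or along a closed leaf. If its length is $L$, then after closing it is homologous to a sum of edges of total length $L+O(1)$, up to an error bounded independently of $L$. So, for a large fixed $L$ and a small neighbourhood, the class of each vertical segment of length $L$, divided by $L$, is within $2/k$ of $V_k$. An asymptotic cycle is an average of such vectors, and (ii) follows.

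Make these choices inductively, with $\mathcal U_{k+1}\subset\mathcal U_k$ and with diameters tending to zero. Require also that the areas by which the cylinders change have a sum smaller than half the area of any cylinder of $X_0$. Let $X$ be the limit surface. By (i) it has no vertical saddle connection, so its vertical flow is minimal. The cylinders of $X_k$ converge in measure to $e$ disjoint sets of positive area. The flows of the $X_k$ converge almost everywhere to that of $X$ and preserve uniformly comparable area forms. Hence these sets are invariant, and $X$ has at least $e$ ergodic measures. By (ii), the asymptotic cycles of $X$ span a space of dimension at most $e$.

Draw a short horizontal segment from the vertex. Follow an incoming vertical ray backwards from the vertex until it first meets the segment, at a point $z$, and cut the segment there. Let $T$ be the first return map to the remaining open segment. The vertex has one incoming ray for each edge of $D$, and each ray gives one singular point. Thus $T$ is an $n$-IET. It has no connection, since a connection would give a vertical saddle connection.

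The surface $S$ associated with $T$ in Section 3 is $X$ minus the vertical segment from $z$ to the vertex. So $N$ is homeomorphic to $X$, and $T$ has flips exactly when $X$ is not orientable. By Corollary \ref{genus} the asymptotic cycles of the ergodic measures are independent, so there are exactly $e$ such measures.

Finally, $\chi(N)=2-n$, so \eqref{betti} is an equality with $m=n-1$. If $T$ extended continuously to a singular point, the extension would be an $(n-1)$-IET with the same surface $N$. This would contradict \eqref{betti}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $T$ have flips, no connections and $e\ge1$ ergodic measures. Then $(0,c)$ is a non-orientable minimal component, so $2e+1\le n$ by Theorem A. Proposition \ref{five} excludes $(3,1)$ and $(5,2)$.

Conversely, apply Lemma \ref{handles} and Proposition \ref{limit} to $D_4^{i,j}$, $D_5^{i,j}$ and $D_7^{i,0}$. They give
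\[
(n,e)=(4+2i+2j,\ 1+i),\qquad(5+2i+2j,\ 1+i),\qquad(7+2i,\ 3+i).
\]
These cover, respectively, all even $n\ge2e+2$, all odd $n\ge2e+3$, and $n=2e+1\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The condition is necessary by Theorem A. For the converse, the diagram $D_2^{e-1,0}$ gives an oriented minimal $2e$-IET $E$ on $(0,c)$ with $e$ ergodic measures; see also \cite{Fi}. We obtain a non-orientable component by a construction of the kind used in \cite{N,ST}. Let $(c-d,c)$ be the last interval of $E$. Define a map on $(0,c+d)$ by
\begin{equation}\label{tower}
x\mapsto\begin{cases}
E(x)&\text{on }(0,c-d),\\
2c-x&\text{on }(c-d,c),\\
E(2c-x)&\text{on }(c,c+d).
\end{cases}
\end{equation}
It is a $(2e+1)$-IET with flips, and its first return map to $(0,c)$ is $E$. So $(0,c+d)$ is a non-orientable minimal component with $e$ ergodic measures.

Place such maps side by side, together with $k$ intervals on which the map is the identity. This realizes the prescribed components with $k+2\sum e_j+m$ intervals. If $n$ is larger, declare additional points of a minimal component to be singular.

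Now suppose that $k\ge1$. Let $T_0$ be an $(n-1)$-IET on $(0,c)$ with the prescribed minimal components and $k-1$ periodic components. As in \cite[Section 6]{NPT}, we add one long flipped interval. Put $T(x)=3c-x$ on $(0,2c)$ and $T(x)=T_0(3c-x)$ on $(2c,3c)$. Then $T$ is an $n$-IET with flips, and it is irreducible because $\pi(1)=n$. The interval $(c,2c)$ is a periodic component, and $T^2=T_0$ on $(0,c)$. The other components of $T$ are the sets $O\cup(3c-O)$, where $O$ is a component of $T_0$. They have the same types and the same numbers of ergodic measures as those of $T_0$.
\end{proof}

\begin{remark}
When $E$ is an irrational rotation, \eqref{tower} is a $3$-IET with flips that has a dense orbit, and the point $c$ is a connection. Thus the statement in \cite{LS3} that no $3$-IET with flips is transitive must be restricted to maps without connections.
\end{remark}

\end{document}
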